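\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dR{{\mathbb R}}
\def\dT{{\mathbb T}} \def\dZ{{\mathbb Z}}
\def\cC{{\mathcal C}} \def\cL{{\mathcal L}} \def\cM{{\mathcal M}}
\def\cT{{\mathcal T}}
\def\uphar{{\upharpoonright\,}}
\def\ovl{\overline}
\def\ran{{\rm ran\,}}
\def\cspan{{\rm \overline{span}\,}}

\begin{document}

\title[A direct proof of the truncated CMV model theorem]
{A direct proof of the truncated CMV model theorem for contractions
with rank one defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arlinski\u{\i}, Golinski\u{\i} and Tsekanovski\u{\i} proved that a
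completely nonunitary contraction with rank one defect operators is
unitarily equivalent to the truncated CMV matrix built from the Schur
parameters of its characteristic function. We give a short proof from
the definitions. The contraction is bordered to a unitary operator,
and $2\times2$ blocks are split off this operator from the left and
from the right in turn. Each splitting supplies one basis vector, one
block of the CMV matrix, and one step of the Schur algorithm. The
argument is the same in finite and infinite dimension. It needs no
orthogonal polynomials, no spectral theorem, and no uniqueness theorem
for characteristic functions. It also yields the converse statement
and all truncated CMV models of a given contraction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a classical theorem of Stone, Jacobi matrices serve as models for
self-adjoint operators with a cyclic vector. For unitary operators
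this role belongs to the five-diagonal {\it CMV matrices}
$\cC(\{\alpha_n\})$, named after Cantero, Moral and Vel\'azquez
\cite{CMV}; see \cite{S} for their history. Here $\alpha_n$ are points
of the unit disk $\dD$, except that the last term of a finite sequence
lies on the unit circle $\dT$. Removing the top row and the leftmost
column of $\cC(\{\alpha_n\})$ leaves the {\it truncated CMV matrix}
\[
\cT(\{\alpha_n\})=\begin{pmatrix}
-\bar\alpha_1\alpha_0&-\rho_1\alpha_0&0&0&\ldots\\
\bar\alpha_2\rho_1&-\bar\alpha_2\alpha_1&\bar\alpha_3\rho_2&
\rho_3\rho_2&\ldots\\
\rho_2\rho_1&-\rho_2\alpha_1&-\bar\alpha_3\alpha_2&
-\rho_3\alpha_2&\ldots\\
0&0&\bar\alpha_4\rho_3&-\bar\alpha_4\alpha_3&\ldots\\
\ldots&\ldots&\ldots&\ldots&\ldots
\end{pmatrix},\qquad \rho_n=\sqrt{1-|\alpha_n|^2}.
\]
The main theorem of Arlinski\u{\i}, Golinski\u{\i} and
Tsekanovski\u{\i} \cite[Theorem 6.4 and Proposition 6.2]{AGT}
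identifies the operators which these matrices represent.

{\it Let $T$ be a completely nonunitary contraction with rank one
defects, and let $\{\alpha_n\}$ be the Schur parameters of its
characteristic function. Then the truncated CMV matrices unitarily
equivalent to $T$ are exactly the matrices $\cT(\{e^{it}\alpha_n\})$,
$t\in\dR$.}

The proof in \cite{AGT} includes $T$ in a unitary colligation, shows
that the resulting unitary operator is cyclic, and applies the theorem
of Cantero, Moral and Vel\'azquez. This produces a matrix whose
parameters are the Verblunsky coefficients of a spectral measure. They
are related to $T$ through the Carath\'eodory function of the measure
and Geronimus' theorem. The derivation of the CMV form can be
shortened, following Watkins \cite{W} (see \cite[Section 3]{S}), by
comparing two Gram--Schmidt bases, but the parameters must then still
be identified by a separate argument. A second proof, valid for
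arbitrary defect numbers, is due to Arlinski\u{\i} \cite{A2}. It uses
the conservative realizations of the Schur iterates constructed in
\cite{A1}, the fact that a Schur function is determined by its
parameters, and the fact that a completely nonunitary contraction is
determined by its characteristic function \cite[Theorem VI.3.4]{SF}.

{\it We prove the theorem with none of these tools. The basis, the
shape of the matrix and the values of the parameters all come from one
elementary computation, Lemma \ref{step}, applied repeatedly.}

The ingredients have a history. The factorization of a finite unitary
matrix into two block diagonal matrices was obtained by Bunse-Gerstner
and Elsner \cite{BGE}, following work of Ammar, Gragg and Reichel on
splitting off $2\times2$ blocks (see \cite[Sections 1 and 10]{S}).
Killip and Nenciu \cite{KN} reach the CMV shape by eliminating columns
and rows alternately, and we use the same alternation. Fritzsche,
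Katsnelson and Kirstein \cite{FKK} expressed a step of the Schur
algorithm for a finite Blaschke product as an operation on a unitary
matrix, which leads them to Hessenberg matrices. Their result is the
closest antecedent of Lemma \ref{step}. That lemma is also related to
the factorization theorem for Schur functions in
\cite[Section 2]{CGVWW}. The resolvent formula \eqref{f}, which we
take as a definition, comes from \cite{GVWW, BGVW}; see
\cite[Lemma 2.1]{CGVWW}. Our contribution is to combine these ideas
into a single induction that proves the whole model theorem in every
dimension. No result of the cited papers is used in the proofs.

The paper is arranged as follows. Section 2 fixes the definitions and
borders a contraction to a unitary operator. Section 3 contains the
basic lemma and its iteration. The model theorem is proved in
Section 4, together with its converse and the description of all
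models.

\section{Contractions, unitary operators, and their Schur functions}

\subsection{Characteristic functions and Schur parameters}

Hilbert spaces are complex and separable, and the inner product
$(\cdot,\cdot)$ is linear in the first argument. We write $P_H$ for
the orthogonal projection onto a subspace $H$, and $u^*$ for the
functional $h\mapsto(h,u)$. For $\alpha\in\dD$ we always put
$\rho=\sqrt{1-|\alpha|^2}$.

A contraction $T$ on $H$ is {\it completely nonunitary} if it is not
unitary on any nonzero reducing subspace. It has {\it rank one
defects} if both $D_T=(I-T^*T)^{1/2}$ and $D_{T^*}=(I-TT^*)^{1/2}$
have rank one. In that case any unit vectors $u\in\ran D_T$ and
$v\in\ran D_{T^*}$ turn the Sz.-Nagy--Foias characteristic function
\cite[Chapter VI]{SF} into the scalar function
\begin{equation}\label{theta}
\theta(z)=\bigl((-T+zD_{T^*}(I-zT^*)^{-1}D_T)\,u,\,v\bigr),
\qquad z\in\dD.
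\end{equation}
Varying $u$ and $v$ gives the functions $e^{it}\theta$, $t\in\dR$, and
we call each of them a {\it characteristic function} of $T$. It is
immediate from \eqref{theta} that unitarily equivalent contractions
have the same characteristic functions.

For a holomorphic function $f=f_0$ on $\dD$ with $|f|\le1$, the
{\it Schur iterates} $f_n$ and the {\it Schur parameters} $\alpha_n$
are defined by
\begin{equation}\label{schur}
\alpha_n=f_n(0),\qquad
f_{n+1}(z)=\frac{f_n(z)-\alpha_n}{z\,(1-\bar\alpha_nf_n(z))}\,.
\end{equation}
The algorithm stops at the first index $N$ with $|\alpha_N|=1$; if
there is none, we put $N=\infty$. A sequence $\{\alpha_n\}_{n=0}^N$ is
called {\it admissible} if $|\alpha_n|<1$ for $n<N$, and
$|\alpha_N|=1$ in case $N<\infty$. By \eqref{schur}, the function
$e^{it}f$ has the parameters $e^{it}\alpha_n$, and the function
$f^\#(z):=\ovl{f(\bar z)}$ has the iterates $f_n^\#$.

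\subsection{The Schur function of a unitary operator}

Let $U$ be a unitary operator on $K$, let $e\in K$ be a unit vector,
and let $Q_e=I-ee^*$. For $z\in\dD$ the operator $U-zQ_e$ is
invertible, so
\begin{equation}\label{f}
f_{U,e}(z):=\bigl((U-zQ_e)^{-1}e,\,e\bigr)
\end{equation}
is holomorphic in $\dD$. Clearly $f_{U,e}(0)=(e,Ue)$ and
$f_{U^*,e}=f_{U,e}^\#$. Fix $z$ and write $(U-zQ_e)^{-1}e=fe+y$ with
$y\perp e$. Then
\begin{equation}\label{sys}
U(fe+y)=e+zy,\qquad f=f_{U,e}(z).
\end{equation}
Taking norms gives $|f|^2=1-(1-|z|^2)\|y\|^2\le1$.

The next lemma is the scalar case of the standard passage from a
contraction to a unitary colligation, cf. \cite[Section 2.2]{AGT}.

\begin{lemma}\label{border}
If $U$ is unitary on $\dC e\oplus H$, $\|e\|=1$ and $|(Ue,e)|<1$, then
$T=P_HU\uphar H$ is a contraction with rank one defects, and $f_{U,e}$
is a characteristic function of $T$. Every contraction with rank one
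defects, with any one of its characteristic functions, arises in this
way.
\end{lemma}

\begin{proof}
Let $\alpha\in\dD$ and let $u,v\in H$ be unit vectors. Multiplying
out $U^*U$ and $UU^*$, we see that
\begin{equation}\label{U}
U=\begin{pmatrix}\bar\alpha&\rho\,u^*\\ \rho\,v&T\end{pmatrix}
\end{equation}
is unitary on $\dC e\oplus H$ if and only if
\begin{equation}\label{rel}
I-T^*T=\rho^2uu^*,\quad I-TT^*=\rho^2vv^*,\quad
Tu=-\alpha v,\quad T^*v=-\bar\alpha u.
\end{equation}
A unitary operator with $|(Ue,e)|<1$ has the form \eqref{U}, because
$Ue$ and $U^*e$ are unit vectors. So $D_T=\rho\,uu^*$ and
$D_{T^*}=\rho\,vv^*$. The two components of the equation
$fe+y=U^*(e+zy)$ are $f=\alpha+z\rho\,(y,v)$ and $y=\rho u+zT^*y$.
Hence
\[
f_{U,e}(z)=\alpha+z\rho^2\bigl((I-zT^*)^{-1}u,v\bigr)=\theta(z).
\]

Conversely, let $T$, $u$, $v$ be as in \eqref{theta}. The identity
$T(I-T^*T)=(I-TT^*)T$ and its adjoint give $Tu\in\dC v$ and
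$T^*v\in\dC u$. Thus $Tu=-\alpha v$ and $T^*v=-\bar\alpha u$ for some
$\alpha\in\dC$. The operators $I-T^*T$ and $I-TT^*$ are positive
multiples of $uu^*$ and $vv^*$, and applying them to $u$ and $v$ shows
that both multiples equal $1-|\alpha|^2$. So $\alpha\in\dD$,
\eqref{rel} holds, and \eqref{U} is the required operator.
\end{proof}

\section{The Schur algorithm and CMV matrices}

\subsection{One step of the algorithm}

For $\alpha\in\dD$ and an orthonormal pair $e,e'$, let
$R(\alpha;e,e')$ be the unitary operator which has the matrix
\[
\Psi(\alpha)=\begin{pmatrix}\bar\alpha&\rho\\ \rho&-\alpha\end{pmatrix}
\]
with respect to $e,e'$ and is the identity on $\{e,e'\}^\perp$. Its
adjoint is $R(\bar\alpha;e,e')$.

\begin{lemma}\label{step}
Let $U$ be unitary, let $e$ be a unit vector, and suppose that
$\alpha=f_{U,e}(0)$ lies in $\dD$. Define a vector $e'$ and a unitary
operator $V$ by either of the rules
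\begin{align}
Ue&=\bar\alpha e+\rho e', & U&=R(\alpha;e,e')\,V;\tag{a}\\
U^*e&=\alpha e+\rho e', & U&=V\,R(\alpha;e,e').\tag{b}
\end{align}
Then $e'$ is a unit vector orthogonal to $e$, $Ve=e$, and $f_{V,e'}$
is the first Schur iterate of $f_{U,e}$.
\end{lemma}

\begin{proof}
(a) Since $\|Ue\|=1$ and $(Ue,e)=\bar\alpha$, the pair $e,e'$ is
orthonormal. Put $R=R(\alpha;e,e')$. Then $Ue=Re$, so $Ve=e$.

Take $f$ and $y$ from \eqref{sys} and write $y=ce'+Q_{e'}y$, where
$c=(y,e')$. The vector $Q_{e'}y$ is orthogonal to $e$ and $e'$, so
applying $R^*$ to \eqref{sys} gives
\[
fe+Vy=(\alpha+z\rho c)\,e+(\rho-z\bar\alpha c)\,e'+zQ_{e'}y .
\]
As $Vy\perp Ve=e$, this splits into
\[
f=\alpha+z\rho c,\qquad (V-zQ_{e'})\,y=(\rho-z\bar\alpha c)\,e'.
\]
The first equation gives $1-\bar\alpha f=\rho\,(\rho-z\bar\alpha c)$.
The second, by \eqref{f}, gives
$c=(\rho-z\bar\alpha c)\,f_{V,e'}(z)$. Therefore
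\[
f-\alpha=z\rho c=z\,(1-\bar\alpha f)\,f_{V,e'}(z),
\]
which is \eqref{schur}.

(b) This is rule (a) for $U^*$, with $\bar\alpha$ and $V^*$ in place
of $\alpha$ and $V$. So $e,e'$ is an orthonormal pair, $V^*e=e$, and
$f_{V,e'}^\#$ is the first iterate of $f_{U,e}^\#$. It remains to
apply $\#$.
\end{proof}

\subsection{CMV matrices}

The CMV matrix of an admissible sequence $\{\alpha_n\}_{n=0}^N$ is the
unitary matrix $\cC(\{\alpha_n\})=\cL\cM$ of order $N+1$, where
\[
\cL=\Psi(\alpha_0)\oplus\Psi(\alpha_2)\oplus\cdots,\qquad
\cM=1\oplus\Psi(\alpha_1)\oplus\Psi(\alpha_3)\oplus\cdots,
\]
and, for finite $N$, the last block $\Psi(\alpha_N)$ is the
$1\times1$ matrix $(\bar\alpha_N)$.

Given also an orthonormal system $\{e_n\}_{n=0}^N$, put
$R_n=R(\alpha_n;e_n,e_{n+1})$ for $n<N$. For finite $N$, let $R_N$
multiply $e_N$ by $\bar\alpha_N$ and be the identity on $e_N^\perp$.
Blocks whose indices have the same parity act on mutually orthogonal
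subspaces, so the products
\begin{equation}\label{LM}
L_n=\prod_{j\ge n,\ j\ \text{even}}R_j,\qquad
M_n=\prod_{j\ge n,\ j\ \text{odd}}R_j
\end{equation}
are just orthogonal sums of blocks and an identity operator (an empty
product is $I$). The unitary operators $L_n$ and $M_n$ fix
$e_0,\ldots,e_{n-1}$. The operators $L_0$ and $M_0$ map
$\cspan\{e_n\}$ onto itself and have the matrices $\cL$ and $\cM$
there.

\begin{proposition}\label{cmv}
Let $U$ be unitary, let $e$ be a unit vector, and let
$\{\alpha_n\}_{n=0}^N$ be the Schur parameters of $f_{U,e}$. There is
an orthonormal system $\{e_n\}_{n=0}^N$ with $e_0=e$ such that $U$
maps $E=\cspan\{e_n\}$ onto itself and has the matrix
$\cC(\{\alpha_n\})$ in this basis of $E$.
\end{proposition}

\begin{proof}
Start from $U_0=U$, $e_0=e$, and apply Lemma \ref{step} repeatedly,
with rule (a) at the even steps and rule (b) at the odd ones. We
obtain unit vectors $e_n$ and unitary operators $U_n$ such that
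$f_{U_n,e_n}$ is the $n$th Schur iterate of $f_{U,e}$, and
\begin{equation}\label{rec}
U_n=R_nU_{n+1}\ \ (n\text{ even}),\qquad
U_n=U_{n+1}R_n\ \ (n\text{ odd}),\qquad U_{n+1}e_n=e_n .
\end{equation}
If $N<\infty$, then $|\alpha_N|=1$ forces $U_Ne_N=\bar\alpha_Ne_N$, so
\eqref{rec} also holds for $n=N$ with a unitary $U_{N+1}$.

By induction, $e_0,\ldots,e_{n-1}$ are fixed by $U_n$ and orthogonal
to $e_n$. Indeed, if this holds for $n$, then these vectors are
orthogonal to $U_ne_n$ and $U_n^*e_n$ as well, hence to $e_{n+1}$ when
$n<N$. So they are fixed by $R_n$, and therefore by $U_{n+1}$. The
vector $e_n$ is covered by Lemma \ref{step} and \eqref{rec}.

Thus the system $\{e_n\}$ is orthonormal. By \eqref{LM} and
\eqref{rec}, the operator
\[
W=L_n^*\,U_n\,M_n^*
\]
does not depend on $n$. Each of its three factors fixes
$e_0,\ldots,e_{n-1}$. Since $n$ is arbitrary, $W$ is the identity on
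$E$. Hence $U=L_0WM_0$ coincides with $L_0M_0$ on $E$.
\end{proof}

\section{Truncated CMV matrices}

For an admissible sequence $\{\alpha_n\}_{n=0}^N$ with
$1\le N\le\infty$, the matrix $\cC(\{\alpha_n\})$ acts on $\dC^{N+1}$
or $\ell^2(\dZ_+)$, with the standard basis $\{\delta_n\}_{n=0}^N$.
The truncated matrix $\cT(\{\alpha_n\})$ is its compression to
$\delta_0^\perp$.

\subsection{The model theorem}

\begin{theorem}\label{main}
Let $T$ be a completely nonunitary contraction with rank one defects
on a Hilbert space $H$, and let $\{\alpha_n\}_{n=0}^N$ be the Schur
parameters of any characteristic function $\theta$ of $T$. Then
$N=\dim H$, and $T$ is unitarily equivalent to $\cT(\{\alpha_n\})$.
Moreover, $T=BA$ with an isometry $A$ and a co-isometry $B$ such that
$I-AA^*$ and $I-B^*B$ have rank one.
\end{theorem}

\begin{proof}
By Lemma \ref{border} there is a unitary operator $U$ on
$K=\dC e\oplus H$ with $T=P_HU\uphar H$ and $f_{U,e}=\theta$. Take
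$\{e_n\}_{n=0}^N$ and $E$ from Proposition \ref{cmv}. The subspace
$E^\perp$ reduces $U$, and it lies in $H$ because $e\in E$. So $T=U$
and $T^*=U^*$ on $E^\perp$, that is, $E^\perp$ reduces $T$ to a
unitary operator. Hence $E^\perp=\{0\}$. It follows that
$\{e_n\}_{n=1}^N$ is an orthonormal basis of $H$, in which $T$ has the
matrix $\cT(\{\alpha_n\})$.

Finally, $U=L_0M_0$, so we may take $A=M_0\uphar H:H\to K$ and
$B=P_HL_0:K\to H$. Both $\ran A=M_0H$ and $\ran B^*=L_0^*H$ have
codimension one in $K$.
\end{proof}

If $N=\infty$, a unitary identification of $K$ with $H$ makes $A$ and
$B$ operators on $H$.

\subsection{The converse and the family of all models}

Let $\cT^{(k)}$, $0\le k<N$, be the compression of $\cC(\{\alpha_n\})$
to $H_k=\cspan\{\delta_j:j>k\}$. Thus $\cT^{(0)}=\cT(\{\alpha_n\})$,
and $\cT^{(k)}$ is this matrix without its first $k$ rows and columns.
Applying Lemma \ref{step} to the matrix itself gives the converse of
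Theorem \ref{main}, and with it the result on sub-matrices from
\cite[Theorem 6.6]{AGT}.

\begin{proposition}\label{conv}
For every admissible sequence $\{\alpha_n\}_{n=0}^N$ and $0\le k<N$,
the matrix $\cT^{(k)}$ is a completely nonunitary contraction with
rank one defects, and one of its characteristic functions has the
Schur parameters $\{\alpha_n\}_{n=k}^N$.
\end{proposition}

\begin{proof}
Use \eqref{LM} with $e_n=\delta_n$, and put $U_n=L_nM_n$. Then
$U_0=\cC(\{\alpha_n\})$ and \eqref{rec} holds. Consequently
\begin{equation}\label{col}
U_n\delta_n=\bar\alpha_n\delta_n+\rho_n\delta_{n+1}\ \
(n\text{ even}),\qquad
U_n^*\delta_n=\alpha_n\delta_n+\rho_n\delta_{n+1}\ \ (n\text{ odd}),
\end{equation}
where the last term is absent for $n=N$. So
$f_{U_n,\delta_n}(0)=\alpha_n$, and for $n<N$ the pair
$U_{n+1},\delta_{n+1}$ is obtained from $U_n,\delta_n$ as in Lemma
\ref{step}. Hence $f_{U_k,\delta_k}$ has the Schur parameters
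$\{\alpha_n\}_{n=k}^N$.

The operators $R_0,\ldots,R_{k-1}$ and their adjoints are the identity
on $H_k$, so $\cT^{(k)}=P_{H_k}U_k\uphar H_k$ by \eqref{rec}. The
subspace $\dC\delta_k\oplus H_k$ reduces $U_k$. Lemma \ref{border},
applied on this subspace, shows that $\cT^{(k)}$ has rank one defects
and the characteristic function $f_{U_k,\delta_k}$.

Let $\cT^{(k)}$ be unitary on a reducing subspace $X\subset H_k$. For
$x\in X$ we have $\|P_{H_k}U_kx\|=\|x\|$, so $U_kx=\cT^{(k)}x$. Thus
$U_kX=X$ and $X\perp\delta_k$. Now if $U_nX=X$ and $X\perp\delta_n$
for some $n<N$, then $X\perp\delta_{n+1}$ by \eqref{col}. So $R_n$ is
the identity on $X$, and $U_{n+1}X=X$. By induction $X\perp\delta_n$
for all $n\ge k$, that is, $X=\{0\}$.
\end{proof}

\begin{corollary}\label{family}
Let $T$ and $\{\alpha_n\}$ be as in Theorem \ref{main}. A truncated
CMV matrix $\cT(\{\beta_n\})$ is unitarily equivalent to $T$ if and
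only if $\{\beta_n\}=\{e^{it}\alpha_n\}$ for some $t\in\dR$.
\end{corollary}

\begin{proof}
The characteristic functions of $T$ are $e^{it}\theta$, and their
Schur parameters are $\{e^{it}\alpha_n\}$. So Theorem \ref{main} gives
the sufficiency. Conversely, if $\cT(\{\beta_n\})$ is unitarily
equivalent to $T$, then the two operators have the same characteristic
functions. By Proposition \ref{conv}, one of these has the parameters
$\{\beta_n\}$.
\end{proof}

\begin{remark}
Two of the results on which the earlier proofs rest are now
consequences. By Theorem \ref{main}, a completely nonunitary
contraction with rank one defects is determined up to unitary
equivalence by its characteristic function. If $e$ is cyclic for $U$,
then the subspace $E$ in Proposition \ref{cmv} is the whole space, and
we recover the CMV form of a cyclic unitary operator.
\end{remark}

\end{document}
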